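\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{note}{Note}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\PiG}{\Pi_{\textnormal{G}}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\s}[1]{\mathcal{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\title{The Pre-Log of Stationary Fading,\\ and When Gaussian Fading Is the Worst}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noncoherent flat-fading channels with stationary fading and a peak-power constraint are studied at high signal-to-noise ratio (SNR). For one antenna and every fading law of finite variance, capacity is determined up to an additive term $\log\log\mathrm{SNR}+O(1)$. The pre-log equals the probability that the fading is nonzero minus its information dimension rate. It is at least that probability times the Gaussian pre-log, which is the sharp form of a theorem of Koch and Lapidoth. The pre-log is also found for every Gaussian channel with one transmit antenna, and for slowly varying bandlimited Rayleigh fading with any numbers of antennas. In the latter regime, Gaussian fading is the worst if, and only if, there are at least as many transmit as receive antennas.
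\end{abstract}

\section{Introduction}

We consider discrete-time fading channels whose fading law, but not its realization, is known at both ends. The quantity of interest is the pre-log, which measures the growth of capacity against the logarithm of the SNR.

Lapidoth \cite{L05} computed the pre-log of single-antenna Gaussian fading. Koch and Lapidoth \cite{KL10} proved that no fading process with the same spectrum has a smaller pre-log, provided that its law has no mass at zero, and that this proviso cannot be dropped. They extended the inequality to multiple-input single-output (MISO) channels. Geiger and Koch \cite{GK} later showed that Gaussian processes maximize the information dimension rate for a given spectrum.

With several receive antennas, even the Gaussian pre-log has been open. For $t$ transmit antennas, $r$ receive antennas, and a spectrum occupying a set of measure $B$, the best lower bound reported in \cite{AKG} is that of Etkin and Tse \cite{ET}, namely $m(1-mB)$ with $m=\min\{t,r\}$. Salim and Slock \cite{SS} stated that this expression, with $m$ capped at $1/(2B)$, is the pre-log of bandlimited fading, but later papers \cite{AKG,M13} treat the problem as unsolved. For correlated \emph{block} fading, extra receive antennas are known to raise the pre-log \cite{M13,K14}. The stationary single-input multiple-output (SIMO) case is left open in \cite{M13}.

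We replace the inequality of \cite{KL10} by a formula that holds for every fading law, and deduce the sharp comparison with Gaussian fading. We then determine the Gaussian SIMO pre-log, and the multiple-input multiple-output (MIMO) pre-log for small $B$. The formula of \cite{SS} turns out to be correct for $t\ge r$ and small $B$, and incorrect for $t<r$. The same dichotomy decides whether Gaussian fading is the worst.

Section~\ref{sec:model} introduces the channel and Section~\ref{sec:cap} the quantities we use. The single-antenna results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:multi} treats multiple antennas, and Section~\ref{sec:disc} discusses what remains open.

\section{Channel Model}\label{sec:model}

The input $x_k\in\C$, which must satisfy $|x_k|^2\le\rho$, produces the output
\[
Y_k=H_kx_k+Z_k,\qquad k\in\Z .
\]
The $Z_k$ are independent and identically distributed (IID) standard complex Gaussians, so $\rho$ is the SNR. The fading $\{H_k\}$ is stationary and ergodic, with mean $d$ and finite variance. Fading, noise, and input are independent. The spectral distribution function $F$ is defined by
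\[
\E\bigl[(H_{k+l}-d)(H_k-d)^*\bigr]=\int_{-1/2}^{1/2}e^{i2\pi l\lambda}\,dF(\lambda),
\]
and $F'$ is its almost-everywhere derivative. With $\mu$ denoting Lebesgue measure on $[-1/2,1/2]$, put
\[
p=\Pr[H_1\neq0],\qquad B=\mu(\{\lambda\colon F'(\lambda)>0\}).
\]
``Gaussian'' means circularly-symmetric complex Gaussian after removal of the mean. Logarithms are natural, $\Ent$ is entropy, and $h$ is differential entropy.

\section{Channel Capacity and the Pre-Log}\label{sec:cap}

As in \cite{KL10}, capacity and pre-log are
\[
C(\rho)=\lim_{n\to\infty}\frac1n\sup I(X_1^n;Y_1^n),\qquad
\Pi=\varlimsup_{\rho\to\infty}\frac{C(\rho)}{\log\rho},
\]
where the supremum is over inputs obeying the peak constraint. Gaussian fading has pre-log $\PiG=1-B$ \cite{L05}. We drop the indices $1,\dots,n$ when no confusion can arise.

Let $\tilde Y_k=\sqrt\rho\,H_k+\tilde Z_k$, where $\{\tilde Z_k\}$ is an independent copy of the noise, and define
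\[
R(\rho)=\E\log(1+\rho|H_1|^2),\qquad
J(\rho)=\lim_{n\to\infty}\frac1nI(H_1^n;\tilde Y_1^n),\qquad
\delta=\varliminf_{\rho\to\infty}\frac{J(\rho)}{\log\rho}.
\]
We define $J$ and $\delta$ in the same way for vector-valued fading.

The number $\delta$ is the lower information dimension rate of \cite{GK}, counted in complex dimensions. Indeed, let $Q_k$ be $H_k$ with real and imaginary parts rounded down to multiples of $\rho^{-1/2}$. Then $I(H;\tilde Y)-\Ent(Q)=I(H;\tilde Y|Q)-\Ent(Q|\tilde Y)$. Both terms on the right are at most a constant times $n$, because $\tilde Y_k-\sqrt\rho\,Q_k$ has bounded second moment.

We use Szeg\H{o}'s theorem in the following form \cite{WM}. If $\m K_n$ is the covariance matrix, or the second-moment matrix, of $n$ samples of a stationary vector process with matrix-valued spectral distribution function $F$, then
\begin{equation}\label{szego}
\lim_{n\to\infty}\frac1n\log\det(\m I+\rho\m K_n)=\int\log\det\bigl(\m I+\rho F'(\lambda)\bigr)\,d\lambda .
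\end{equation}
By dominated convergence, the right-hand side divided by $\log\rho$ tends to $\int\rank F'\,d\lambda$. Hence $\delta\le\int\rank F'\,d\lambda$, with equality for Gaussian processes.

\section{Main Result}\label{sec:main}

Up to a double-logarithmic term, capacity is the coherent rate $R$ minus the rate $J$ needed to describe the fading.

\begin{theorem}\label{thm:exact}
For every fading process of Section~\ref{sec:model} and every $\rho>0$,
\begin{equation}\label{sandwich}
-1\le C(\rho)-\bigl(R(\rho)-J(\rho)\bigr)\le\log\bigl(2+R(\rho)\bigr)+5 .
\end{equation}
In particular, $\Pi=p-\delta$.
\end{theorem}
\begin{proof}See Section~\ref{sub:exact}.\end{proof}

Both bounds are optimal up to additive constants. Constant fading has $J=0$ and $C\le R$. IID Rayleigh fading has $R-J=O(1)$ and $C=\log\log\rho+O(1)$ \cite{LM}.

\begin{theorem}\label{thm:sharp}
Every fading process of Section~\ref{sec:model} satisfies $\delta\le pB$. Consequently,
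\begin{equation}\label{sharp}
\Pi\ge\Pr[H_1\ne0]\cdot\mu(\{\lambda\colon F'(\lambda)=0\}).
\end{equation}
\end{theorem}
\begin{proof}See Section~\ref{sub:sharp}.\end{proof}

The main theorem of \cite{KL10} is the case $p=1$. For $p<1$, the argument given there yields only $\Pi\ge p-B$.

\begin{note}\label{note:eq}
Equality in \eqref{sharp} is attained for every rational $p\in(0,1]$ and every $B\in(0,1]$.
\end{note}
\begin{proof}See Section~\ref{sub:note}.\end{proof}

\section{Proofs}\label{sec:proofs}

We use two determinant inequalities, in which $\|\cdot\|_F$ is the Frobenius norm.

\begin{lemma}\label{lem:det}
(a) Let $\m S$ be a bounded positive operator with bounded inverse. Its compression $\m S_0$ to the range of a finite-rank orthogonal projection $\m P$ satisfies $\log\det\m S_0\ge\tr(\m P\log\m S)$.

(b) Linear maps $\m A,\m A'$ from $\C^M$ to a Hilbert space satisfy
\[
\log\det(\m I+\m A^\dagger\m A)\le\log\det(\m I+\m A'^\dagger\m A')+\|\m A-\m A'\|_F^2+M\log2 .
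\]
\end{lemma}
\begin{proof}
For (a), sum Jensen's inequality $\log\langle u,\m Su\rangle\ge\langle u,(\log\m S)u\rangle$ over an orthonormal eigenbasis of $\m S_0$. For (b), put $\m E=\m A-\m A'$ and $\m S=\m I+\m A'^\dagger\m A'$. Then $\m I+\m A^\dagger\m A\preceq2(\m S+\m E^\dagger\m E)$, and $\log\det(\m S+\m E^\dagger\m E)\le\log\det\m S+\tr(\m S^{-1}\m E^\dagger\m E)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}\label{sub:exact}

\subsubsection{Capacity Lower Bound}
Following \cite{KL10}, take IID inputs uniform on the disc of radius $\sqrt\rho$ and use
\begin{equation}\label{split}
I(X;Y)\ge I(X;Y|H)-I(H;Y|X).
\end{equation}
The entropy power inequality gives $I(X;Y|H)\ge n\E\log(1+\rho|H_1|^2/e)\ge n(R-1)$. Given $X=x$, the output can be simulated by adding independent Gaussian noise of variance $1-|x_k|^2/\rho$ to $x_k\tilde Y_k/\sqrt\rho$. Thus $I(H;Y|X)\le I(H;\tilde Y)$, and the lower bound follows.

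\subsubsection{Capacity Upper Bound}
The comparison with $\tilde Y$ goes back to \cite{L05}. For any input,
\begin{equation}\label{two}
I(X;Y)+I(H;\tilde Y)\le I(X;Y)+I(H;Y,\tilde Y|X)=I(X,H;Y)+I(H;\tilde Y|X,Y).
\end{equation}
Attach to time $k$ the label
\[
L_k=\begin{cases}
\bigl(1,\lceil\log|X_kH_k|^2\rceil\bigr)&\text{if }|X_kH_k|\ge1,\\
\bigl(0,\lceil\log\max\{1,\rho|H_k|^2\}\rceil\bigr)&\text{otherwise.}
\end{cases}
\]
Since $L$ is a function of $(X,H)$,
\begin{align*}
I(X,H;Y)&=I(L;Y)+h(Y|L)-h(Z),\\
I(H;\tilde Y|X,Y)&\le\Ent(L|Y)+h(\tilde Y|X,Y,L)-h(\tilde Z).
\end{align*}
The right-hand side of \eqref{two} is therefore at most
\[
\sum_{k=1}^n\Bigl(\Ent(L_k)+h(Y_k|L_k)+h(\tilde Y_k|X_k,Y_k,L_k)-2\log\pi e\Bigr).
\]

We bound the two differential entropies through second moments. Given $L_k=(1,l)$, the second moment of $Y_k$ is at most $2e^l$. Given also $X_k$, that of $\tilde Y_k-\sqrt\rho\,Y_k/X_k=\tilde Z_k-\sqrt\rho\,Z_k/X_k$ is at most $2\rho/|X_k|^2$. Given $L_k=(0,l)$, the second moments of $Y_k$ and $\tilde Y_k$ are at most $2$ and $2e^l$. In both cases the product of the two bounds is at most $4e(1+\rho|H_k|^2)$. Hence
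\[
h(Y_k|L_k)+h(\tilde Y_k|X_k,Y_k,L_k)-2\log\pi e\le R+\log4e .
\]
The second component of $L_k$ is a nonnegative integer of mean at most $1+R$, so $\Ent(L_k)\le\log2+1+\log(2+R)$. Since $\log(8e^2)<5$, this proves \eqref{sandwich}.

Finally, $R(\rho)/\log\rho\to p$ by dominated convergence, so $\Pi=p-\delta$.

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sub:sharp}

Let $\m K$ be the second-moment matrix of $H_1^n$, let $\m M=(\m I+\rho\m K)^{-1}$, and let $\s A=\{k\le n\colon H_k\ne0\}$. A subscript $\s A$ denotes a subvector or a principal submatrix. We have $I(H;\tilde Y)\le n\log2+I(H;\tilde Y_{\s A}|\s A)$. Bounding $h(\tilde Y_{\s A}|\s A)$ by the cross entropy with the centered Gaussian density of covariance $(\m M_{\s A})^{-1}$ gives
\[
I(H;\tilde Y)\le n\log2+\E\bigl[\tilde Y_{\s A}^\dagger\m M_{\s A}\tilde Y_{\s A}\bigr]-\E\log\det\m M_{\s A}.
\]
As $H$ vanishes outside $\s A$, the middle term equals $\rho\tr(\m M\m K)+\E\tr\m M_{\s A}\le n$. By Lemma~\ref{lem:det}(a),
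\[
-\E\log\det\m M_{\s A}\le\E\sum_{k\in\s A}\bigl(\log(\m I+\rho\m K)\bigr)_{kk}=p\log\det(\m I+\rho\m K).
\]
Now \eqref{szego} yields $\delta\le pB$, and Theorem~\ref{thm:exact} yields \eqref{sharp}.

\subsection{Proof of Note~\ref{note:eq}}\label{sub:note}

We adapt the example in \cite{KL10}. Write $p=a/b$. Let $\{G_k\}$ interleave $b$ independent zero-mean Gaussian processes with a common spectral density $f$ that is positive on a set of measure $B$. Its spectral density is $f(b\lambda)$, with $f$ extended periodically. Let $U$ be independent and uniform on $\{0,\dots,b-1\}$, and put
\[
H_k=p^{-1/2}\,G_k\,1\{(k+U)\bmod b<a\}.
\]
This process is stationary, and it is ergodic because $\{G_k\}$ is mixing. It has the autocovariance of $\{G_k\}$, since both vanish at lags not divisible by $b$. Given $U$, it consists of $a$ of the $b$ interleaved processes. Hence $J(\rho)=p\int\log(1+\rho f/p)\,d\lambda$ and $\delta=pB$.

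\section{Extension to Multiple-Antenna Fading Channels}\label{sec:multi}

Now let
\[
\vv Y_k=\HH_k\vv x_k+\vv Z_k,\qquad\|\vv x_k\|^2\le\rho,
\]
where $\{\HH_k\}$ is a stationary and ergodic process of $r\times t$ matrices with finite second moments, and the noise has IID standard Gaussian components. Capacity and pre-log are defined as before. Let $\delta_s$ be the value of $\delta$ for the $s$th column $\{\vv H^{(s)}_k\}$.

\begin{theorem}\label{thm:simo}
(a) If $r=1$ and the $t$ fading processes are independent and have no mass at zero, then $\Pi=1-\min_s\delta_s$.

(b) If $t=1$ and the fading $\{\vv H_k\}$ is Gaussian, with any mean and any matrix-valued spectral distribution function $F$, then
\[
\Pi=\min\Bigl\{1,\ \rank\E[\vv H_1\vv H_1^\dagger]-\int\rank F'(\lambda)\,d\lambda\Bigr\}.
\]
\end{theorem}

Part (a) extends the Gaussian MISO formula of \cite{KL05} and sharpens the MISO bound of \cite{KL10} to an equality. For $r$ IID Gaussian processes of positive variance, part (b) gives $\Pi=\min\{1,r(1-B)\}$.

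By \emph{Rayleigh fading of bandwidth} $B\in(0,1)$ we mean that the $rt$ entries are IID zero-mean Gaussian processes whose spectral density $f$ is positive almost everywhere on $[-B/2,B/2]$ and zero elsewhere. We denote its pre-log by $\PiG$.

\begin{theorem}\label{thm:mimo}
For Rayleigh fading of bandwidth $B$:
\begin{enumerate}
\item[(a)] $\PiG\ge\min\{m,\,r(1-mB)\}$ for every integer $1\le m\le\min\{t,r\}$.
\item[(b)] If $t<r$, then $\PiG=t$ if, and only if, $B\le1/t-1/r$.
\item[(c)] If $t\ge r$ and $B\le1/(r(r+t))$, then $\PiG=r(1-rB)$.
\end{enumerate}
\end{theorem}

Thus $\PiG$ is determined for all $t$ and $r$ when $B\le1/(r(r+t))$. By (a) with $m=r-1$, the formula in (c) fails when $r\ge2$ and $B>1/r^2$. For $t=r$, the range in (c) is therefore within a factor of two of the best possible.

\begin{theorem}\label{thm:worst}
Let $0<B\le1/(r(r+t))$. Consider the fading processes that have the same means and covariances as Rayleigh fading of bandwidth $B$, and for which $\HH_1$ has a density. If $t\ge r$, all of them satisfy $\Pi\ge\PiG$. If $t<r$, then for a suitable $f$ one of them satisfies $\Pi<\PiG$.
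\end{theorem}

In the proofs, $O(n)$ is a term bounded by $cn$ for large $n$, with $c$ independent of $\rho$ and of the input. A term is $o(n\log\rho)$ if its ratio to $n\log\rho$ vanishes, uniformly in the input, as first $n$ and then $\rho$ tends to infinity. We freely restrict $n$ to an arithmetic progression.

\subsection{An Upper Bound for Independent Columns}

\begin{lemma}\label{lem:ub}
If the column processes are independent, then $\Pi\le r-\min_s\delta_s$.
\end{lemma}
\begin{proof}
Put $a_k=\|\vv X_k\|^2$. Conditioning on $\lceil\log(1+a_k)\rceil$, which takes $O(\log\rho)$ values, shows that $h(Y)\le r\sum_k\E\log(1+a_k)+o(n\log\rho)$.

Fix the input sequence and a time $k$, and let $x$ be a component of $\vv x_k$ of largest modulus, with index $s$. Let $\tilde{\vv Y}$ and $J_s$ refer to column $s$. Given the other columns, the past outputs are a degraded version of $\tilde{\vv Y}_1^{k-1}$. Hence
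\begin{align*}
h(\vv Y_k|\vv Y_1^{k-1})&\ge h(x\vv H_k^{(s)}+\vv Z_k|\tilde{\vv Y}_1^{k-1})\\
&\ge r\log\frac{|x|^2}{\rho}+h(\tilde{\vv Y}_k|\tilde{\vv Y}_1^{k-1})\ge r\log\frac{a_k}{t\rho}+J_s(\rho).
\end{align*}
The second step holds because reducing the noise in $\vv H_k^{(s)}+\vv Z_k/x$ reduces entropy. We use this bound when $a_k\ge1$. When $a_k<1$, we use $h(\vv Y_k|\vv Y_1^{k-1})\ge0$ and $J_s\le r\log\rho+O(1)$. This gives $C(\rho)\le r\log\rho-\min_sJ_s(\rho)+o(\log\rho)$.
\end{proof}

Theorem~\ref{thm:simo}(a) follows, since by Theorem~\ref{thm:exact} antenna $s$ alone achieves $1-\delta_s$.

\subsection{Proof of Theorems~\ref{thm:simo}(b) and~\ref{thm:mimo}(a)}

In Theorem~\ref{thm:simo}(b), project the output onto the range of $\E[\vv H_1\vv H_1^\dagger]$, so that this matrix is nonsingular. Lemma~\ref{lem:ub} and the coherent bound $\Pi\le1$ give the converse. In Theorem~\ref{thm:mimo}(a), we may assume that $mB\le1$, and we use only $m$ antennas. It thus suffices to prove
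\begin{equation}\label{ach}
\Pi\ge\min\{t,\,r-tD\}
\end{equation}
in two cases:
\begin{enumerate}
\item[(i)] Gaussian fading with $t=1$ and $\E[\vv H_1\vv H_1^\dagger]$ nonsingular;
\item[(ii)] Rayleigh fading of bandwidth $B$ with $t\le r$ and $tB\le1$.
\end{enumerate}
Here $D=\int\rank F'\,d\lambda$, where $F$ belongs to one column. In both cases $\HH_k$ has rank $t$ almost surely.

As in \cite{M13,K14}, the proof rests on the rank of a linearized channel. We convert rank into entropy one scale at a time, in the spirit of \cite{HS}.

\subsubsection{The Linearized Channel}
Call a uniformly bounded random operator between spaces $\ell^2(\Z;\C^a)$ \emph{covariant} if it is a measurable function of a stationary process, and shifting that process by $t$ conjugates the operator by the same shift. Put $\tau(\m S)=\frac1t\sum_{k=1}^t\E\tr\m S_{kk}$. For a closed subspace $\s M$ with covariant projection $\m P_{\s M}$, let $\dim\s M=\tau(\m P_{\s M})$. This is the Murray--von Neumann dimension. Stationarity gives $\tau(\m S^\dagger\m S)=\tau(\m S\m S^\dagger)$, so the polar decomposition gives
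\begin{equation}\label{rn}
\dim\s M=\dim(\s M\cap\ker\m S)+\dim\overline{\m S\s M}.
\end{equation}
The density of a covariant set $\s A\subset\Z$ is $\frac1t\sum_{k=1}^t\Pr[k\in\s A]$.

Let $\s L\subset\ell^2(\Z;\C^r)$ consist of the sequences whose Fourier transform $\sum_kv_ke^{-i2\pi k\lambda}$ lies almost everywhere in the range of $F'(\lambda)$. Let $\m Q$ be the projection onto $\s L^\perp$, and $\m Q(\lambda)$ its symbol. Let $\s T_s=s+t\Z$, and let $\vv x^0_k$ be the $s$th unit vector when $k\in\s T_s$. The space
\[
\s V=\bigoplus_{s=1}^t1_{\s T_s}\s L
\]
contains $\s L$ and is invariant under all shifts. It is closed and has dimension $tD$, because in case (ii) the condition $tB\le1$ excludes aliasing.

For square-summable sequences of vectors $\xi_k\in\C^t$ and matrices $\zeta_k\in\C^{r\times t}$, define
\[
\Phi(\xi,\zeta)=\Bigl(\Bigl(\frac{\HH_k\xi_k+\zeta_k\vv x_k^0}{1+\|\HH_k\|}\Bigr)_{k\in\Z},\ \m Q\zeta^{(1)},\dots,\m Q\zeta^{(t)}\Bigr),
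\]
where $\zeta^{(s)}$ is the $s$th column. Let $\s K=\ker\Phi$. Note that $(\HH_k\xi_k)_k\in\s V$ whenever $(\xi,\zeta)\in\s K$. The next two lemmas prove \eqref{ach}.

\subsubsection{Capacity Lower Bound}

\begin{lemma}\label{lem:scales}
$\Pi\ge t-\dim\s K$.
\end{lemma}
\begin{proof}
Fix $\eta\le1/2$ with $1/\eta$ an integer. Let $\vv X_k=\vv x_k^0+\eta\vv U_k$, where all real and imaginary parts of the components of the $\vv U_k$ are IID uniform on $[0,1)$. Put $a=1+\sqrt{2t}$, transmit $\sqrt\rho\,\vv X_k/a$, and let $m$ be the largest integer with $\rho\ge a^2\eta^{-2m}$. After scaling,
\[
\vv Y_k=\HH_k\vv X_k+\epsilon\vv Z_k,\qquad\epsilon\le\eta^m .
\]
Let $[\cdot]_j$ round all real and imaginary parts down to multiples of $\eta^j$, and let $\Theta_j=([\vv X_k]_j,[\HH_k]_j)_{k=1}^n$. Then
\begin{equation}\label{chain}
I(X;Y)\ge nt(m-1)\log\eta^{-2}-\Ent(\Theta_1)-\sum_{j=1}^{m-1}\Ent(\Theta_{j+1}|\Theta_j,Y),
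\end{equation}
and $\Ent(\Theta_1)/n$ is bounded in terms of $\eta$ and the fading law. Below, $c$ denotes constants independent of $\eta,m,j,n$, and $n$ is large.

There is a matrix trigonometric polynomial $\m q$ with
\[
\|\m q(\lambda)\|\le r,\qquad\int\|\m q-\m Q\|_F^2\,d\lambda\le\eta^2,\qquad\tr\int\m q\,dF\,\m q^\dagger\le\eta^{2m}.
\]
To see this, set $\m Q(\lambda)$ to zero on a Lebesgue null set carrying the singular part of $F$, so that $\int\m Q\,dF\,\m Q=0$. Then approximate its entries in $L^2(\mu+\tr F)$ by trigonometric polynomials bounded by $1$, using the theorems of Lusin and Fej\'er.

Fix $j$. Let $\Phi_n$ be the restriction of $\Phi$ to sequences supported on $\{1,\dots,n\}$, which form a space $\C^M$ with $M=nt(r+1)$. Obtain $\Phi'$ from $\Phi_n$ by replacing $\HH$ with $[\HH]_j$ and $\m Q$ with $\m q$. Then $\Phi'$ is a function of $\Theta_j$, and
\begin{equation}\label{close}
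\|\Phi'\|\le c,\qquad\|\Phi'-\Phi_n\|_F^2\le cn\eta^2 .
\end{equation}

The vector $\Delta=(\xi,\zeta)=\eta^{-j}(\vv X-[\vv X]_j,\HH-[\HH]_j)\in\C^M$ has bounded entries, and
\[
\eta^{-j}\bigl(\vv Y_k-[\HH_k]_j[\vv X_k]_j\bigr)=[\HH_k]_j\xi_k+\zeta_k\vv x^0_k+\eta\,\zeta_k\vv U_k+\eta^{-j}\epsilon\vv Z_k .
\]
The last two terms have second moment at most $c\eta^2$. Next, with $\vv d$ the mean of a column,
\[
\zeta^{(s)}=\eta^{-j}(\vv H^{(s)}-\vv d)-\eta^{-j}([\vv H^{(s)}]_j-\vv d).
\]
The second term is determined by $\Theta_j$. The filter $\m q$ reduces the second moment of the first term to at most $\eta^2$, except at a number of boundary times that does not depend on $n$. So there is a function $\vv b$ of $(\Theta_j,Y)$ with $\E\|\Phi'\Delta-\vv b\|^2\le cn\eta^2$.

The same bound holds for a point $\tilde\Delta$ drawn uniformly from the grid cube of side $\eta$ that contains $\Delta$. Moreover,
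\[
\Ent(\Theta_{j+1}|\Theta_j,Y)=h(\tilde\Delta|\Theta_j,Y)+M\log\eta^{-2}.
\]
Bound the differential entropy by the cross entropy with the density proportional to $\exp(-\|v\|^2-\eta^{-2}\|\Phi'v-\vv b\|^2)$. This gives the first line of
\begin{align*}
\Ent(\Theta_{j+1}|\Theta_j,Y)&\le-\E\log\det(\eta^2\m I+\Phi'^\dagger\Phi')+cn\\
&\le-\E\log\det(\eta^2\m I+\Phi_n^\dagger\Phi_n)+cn\\
&\le-n\,\tau\bigl(\log(\eta^2\m I+\Phi^\dagger\Phi)\bigr)+cn .
\end{align*}
The second line follows from \eqref{close} and Lemma~\ref{lem:det}(b), and the third from Lemma~\ref{lem:det}(a). Substituting in \eqref{chain} and letting $n$ and then $\rho$ tend to infinity, we obtain
\[
\Pi\ge t-\frac{c-\tau\bigl(\log(\eta^2\m I+\Phi^\dagger\Phi)\bigr)}{\log\eta^{-2}} .
\]
As $\eta\to0$, the fraction tends to $\dim\s K$ by the spectral theorem and bounded convergence.
\end{proof}

\subsubsection{The Dimension of the Kernel}
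The second step below is a stabilizer argument of the kind used in linear analogues of Kneser's theorem; see, e.g., \cite{MZ}.

\begin{lemma}\label{lem:ker}
$\dim\s K\le\max\{0,\,t-r+tD\}$.
\end{lemma}
\begin{proof}
Suppose first that $\s L^\perp$ contains a nonzero sequence $w$ of finite support. This cannot happen in case (ii), because a nonzero trigonometric polynomial cannot vanish on an interval. In case (i), all shifts of $w$ lie in $\s L^\perp$, so the elements of $\s K$ satisfy $\sum_lw_l^\dagger\vv H_{k+l}\xi_{k+l}=0$ for all $k$. The two extreme coefficients of this recursion are almost surely nonzero, and $\xi$ determines $\zeta$. Hence $\tr\m P_{\s K}$ is bounded by a constant, and stationarity forces $\dim\s K=0$.

Assume from now on that there is no such $w$. Let $\s A$ be the set of $k$ such that $\xi_k\ne0$ for some $(\xi,\zeta)\in\s K$, and let $\alpha$ be its density. Put
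\[
\s W=\{w\in\s V^\perp\colon\HH_k^\dagger w_k=0\text{ for all }k\in\s A\}.
\]

\emph{Step 1: almost surely, $\s W$ is invariant under multiplication by the conjugate of every component $\xi^{(s)}$ of every $(\xi,\zeta)\in\s K$.}

Let $\{\GG_k\}$ be an independent copy of the centered fading, and let
\[
\HH^\theta=\E\HH+(\HH-\E\HH)\cos\theta+\GG\sin\theta .
\]
This process has the law of $\HH$ and converges to it as $\theta\downarrow0$. By Lusin's theorem, every measurable function of $\HH^\theta$ with values in a separable metric space converges in probability to the same function of $\HH$. Let $\s K^\theta$ and $\s A^\theta$ correspond to $\HH^\theta$. The set
\[
\s E=(\s A^\theta\setminus\s A)\cup\bigl\{k\colon\|(\HH_k^\theta-\HH_k)/\theta-\GG_k\|>\sqrt\theta\bigr\}
\]
then has density tending to zero. Let $\s K'\subset\s K^\theta$ be defined by $\xi_k=0$ on $\s E$. By \eqref{rn}, $\dim\s K^\theta-\dim\s K'\to0$. Therefore $\m P_{\s K'}e\to\m P_{\s K}e$ in probability for each standard basis vector $e$.

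Let $w=\m P_{\s W}e'$ for a standard basis vector $e'$, and let $(\xi,\zeta)\in\s K'$. Since $w\perp\s V$, we have $\sum_kw_k^\dagger\HH_k^\theta\xi_k=0$. Since $\xi$ is supported on $\s A$, we have $w_k^\dagger\HH_k\xi_k=0$ for every $k$. Subtracting, and using that $\xi$ vanishes on $\s E$, we get
\[
\Bigl|\sum_kw_k^\dagger\GG_k\xi_k\Bigr|\le\sqrt\theta\,\|w\|\,\|\xi\| .
\]
The sequence $(\GG_k^\dagger w_k)$ is almost surely square-summable, because $w$ is independent of $\GG$. Letting $\theta\downarrow0$ shows that $\sum_kw_k^\dagger\GG_k\xi_k=0$ almost surely for $(\xi,\zeta)=\m P_{\s K}e$.

Given $\HH$, the variance of this sum is $\sum_s\int\hat v_s^\dagger\,dF\,\hat v_s$, where $\hat v_s$ is the Fourier transform of the summable sequence $v_s=\overline{\xi^{(s)}}\,w$. Hence $v_s\in\s L^\perp$. By linearity and continuity, this holds for all elements of $\s K$ and $\s W$. Apply it to the sequences $1_{\s T_u}w$, $1\le u\le t$, which also lie in $\s W$. We obtain $v_s\in\s V^\perp$, and thus $v_s\in\s W$.

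\emph{Step 2: every $w\in\s W$ vanishes on $\s A$.}

For $k\in\s A$, choose a multiplier $z=\overline{\xi^{(s)}}$ with $z_k\ne0$. Since $z_l\to0$ as $|l|\to\infty$, the set $\s C=\{l\colon z_l=z_k\}$ is finite, and $z$ takes only finitely many values $y\ne z_k$ with $|y|\ge|z_k|$. As $N\to\infty$, the sequences
\[
(z/z_k)^N\prod_y\frac{z-y}{z_k-y}
\]
converge boundedly and pointwise to $1_{\s C}$. By Step~1, $1_{\s C}w\in\s W\subset\s L^\perp$. This sequence has finite support, so it is zero, and $w_k=0$.

\emph{Step 3: counting dimensions.}

Let $\s R$ consist of the sequences in $\ell^2(\Z;\C^r)$ that vanish outside $\s A$ and whose $k$th term lies in the range of $\HH_k$. Then $\dim\s R=\alpha t$ and $\s W=(\s R+\s V)^\perp$. By Step~2,
\[
\overline{\s R+\s V}=\ell^2(\s A;\C^r)\oplus\overline{1_{\s A^c}\s V}.
\]
All diagonal blocks of $\m P_{\s V}$ have trace $tD$, so
\[
\dim\overline{1_{\s A^c}\s V}\ge\tau(1_{\s A^c}\m P_{\s V}1_{\s A^c})=(1-\alpha)tD .
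\]
The map $(u,\zeta)\mapsto u+(\zeta_k\vv x_k^0)_k$ on $\s R\oplus\s L^t$ has range $\s R+\s V$. The space $\s K$ embeds in its kernel by $(\xi,\zeta)\mapsto(-(\zeta_k\vv x^0_k)_k,\zeta)$, which is injective because every $\HH_k$ has rank $t$. By \eqref{rn},
\[
\dim\s K\le\alpha t+tD-\alpha r-(1-\alpha)tD=\alpha(t-r+tD).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mimo}(b) and (c)}

Part (a) and the coherent bound $\PiG\le t$ give the ``if'' in (b). Part (a) also gives the lower bound in (c). For the converses, rescale the channel so that $\vv Y_k=\HH_k\vv X_k+\rho^{-1/2}\vv Z_k$ and $\|\vv X_k\|\le1$.

\subsubsection{Two Entropy Bounds}
Let $\s P_a\subset\C^n$ be the span of the sequences $(e^{i2\pi jk/n})_{k=1}^n$ with $|j|\le a$. The projection onto it has constant diagonal $(2a+1)/n$, and pointwise products satisfy $\s P_a\s P_b\subset\s P_{a+b}$. For $x\in(\C^m)^n$ define
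\[
\m A_a(x)\colon\s P_a^m\to\C^n,\qquad g\mapsto(g_k^\T x_k)_{k=1}^n .
\]
Then $\|\m A_a(x)\|_F\le\|x\|$. Put $b=\lfloor nB/2\rfloor$ and
\[
\psi(x)=\log\det\bigl(\m I+\rho\m A_b(x)^\dagger\m A_b(x)\bigr).
\]

\begin{lemma}\label{lem:cyc}
$I(X;Y)\le h(Y)+nr\log\rho-r\E\psi(X)+o(n\log\rho)$.
\end{lemma}
\begin{proof}
For an $n\times n$ covariance matrix $\m S$, put $\psi_{\m S}(x)=\log\det(\m I+\rho\sum_s\m D_s\m S\m D_s^\dagger)$, where $\m D_s$ is diagonal and holds the inputs of antenna $s$. Let $\m K$ be the covariance matrix of $n$ samples of one fading entry, and let $\m P$ be the projection onto $\s P_b$. Then $\psi=\psi_{\m P}$ and $h(Y|X)=r\E\psi_{\m K}(X)+nr\log(\pi e/\rho)$. Moreover,
\[
\psi_{\m P}-\psi_{\m K}\le\psi_{\m K+\m P}-\psi_{\m K}\le t\log\frac{\det(\m I+\rho(\m K+\m P))}{\det(\m I+\rho\m K)} .
\]
The second step is data processing. The two sides are the informations about an added Gaussian fading component of covariance $\m P$ that are carried, respectively, by one receive antenna and by a direct observation of the $t$ fading sequences at SNR $\rho$.

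A sinusoid whose frequency is interior to the band has a vanishing fraction of its energy outside $\s P_b$. By dominated convergence,
\begin{equation}\label{leak}
\tr\bigl((\m I-\m P)\m K\bigr)=o(n).
\end{equation}
Fischer's and Jensen's inequalities now give $\log\det(\m I+\rho(\m K+\m P))\le nB\log\rho+O(n)$. By \eqref{szego}, $\log\det(\m I+\rho\m K)=nB\log\rho+o(n\log\rho)$.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $n=m(2a+1)$ and $0<\sigma<1$. If $W\in(\C^m)^n$ has finite differential entropy and $\E\|W\|^2=O(n)$, then
\[
h(W)\le\sigma\E\log|\det\m A_a(W)|^2+O(n),
\]
where the implied constant may depend on $\sigma$.
\end{lemma}
\begin{proof}
In orthonormal bases $\m A_a(w)$ is a square matrix, and its determinant is linear in each $w_k$. Let $\varphi(w)=|\det\m A_a(w)|^2$. If $w^0$ cycles through the $m$ unit vectors, then $\sqrt m\,\m A_a(w^0)$ is unitary, so $\varphi(w^0)=m^{-n}$.

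For a linear form $\ell$, a standard Gaussian vector $\vv g$, and a unit vector $\vv e$,
\[
\E|\ell(\vv g)|^{-2\sigma}=\Gamma(1-\sigma)\|\ell\|^{-2\sigma}\le\Gamma(1-\sigma)|\ell(\vv e)|^{-2\sigma}.
\]
Applying this to $w_1,\dots,w_n$ in turn gives $\int\varphi(w)^{-\sigma}e^{-\|w\|^2}dw\le(\pi^m\Gamma(1-\sigma)m^\sigma)^n$. Now bound $h(W)$ by the cross entropy with the normalized integrand.
\end{proof}

\subsubsection{The Converse in Part (b)}
Let $n=t(2a+1)$ and $X'=X+\rho^{-1/2}N$, with $N$ independent and standard Gaussian. Since $\sqrt\rho\,(\vv Y_k-\HH_k\vv X'_k)$ has bounded second moment,
\begin{equation}\label{input}
I(X;Y)\le I(X;X')+I(X;Y|X',\HH)\le h(X')+nt\log\rho+O(n).
\end{equation}
Put $v=\min\{1,tB\}$. The matrices $\m A_a(x)$ and $\m A_b(x)$ have the $nv+O(1)$ columns of $\m A_{\min\{a,b\}}(x)$ in common. By Fischer's inequality,
\[
\psi(x)\ge(nv+O(1))\log\rho+\log|\det\m A_a(x)|^2-\|x\|^2 .
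\]
Lemma~\ref{lem:det}(b), Lemma~\ref{lem:ball} with $\sigma=1/2$, and \eqref{input} therefore give
\[
\E\psi(X)\ge\E\psi(X')-O(n)\ge nv\log\rho-2\bigl(nt\log\rho-I(X;Y)\bigr)-O(n).
\]
Since $h(Y)\le O(n)$, Lemma~\ref{lem:cyc} yields $\PiG\le r(1-v)+2r(t-\PiG)$. If $\PiG=t$, then $t\le r(1-v)$, which means that $B\le1/t-1/r$.

\subsubsection{The Converse in Part (c)}
Let $n=r(2a+1)$. Let $N_x(\epsilon)$ be the number of singular values of $\m A_b(x)$ above $\epsilon$. Let $M_y(\epsilon)$ be the number of singular values of $\m A_a(y)$ that are at most $\epsilon$. The next lemma shows that an input which hides part of the fading forces the output to be degenerate.

\begin{lemma}\label{lem:syz}
For each $\gamma\in(0,1)$ there is a $\Lambda\ge1$ with the following property. For every $\rho\ge1$, all sufficiently large $n$, every input $x$, and every $\epsilon\in[\rho^{-1/2},1]$,
\[
\E[M_Y(\Lambda\epsilon)\,|\,X=x]\ge r\bigl(nrB-N_x(\epsilon)\bigr)-5\gamma n .
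\]
\end{lemma}
\begin{proof}
\emph{Step 1: bandlimited relations among the inputs.}
Put $\beta=(2b+1)/n$ and $N=N_x(\epsilon)$. Let $\s G\subset\s P_b^t$ be spanned by the eigenvectors of $\m A_b(x)^\dagger\m A_b(x)$ with eigenvalue at most $\epsilon^2$. Its linear dimension is $nt\beta-N$. Let $g_1,\dots,g_t$ be standard Gaussian vectors in $\s G$ multiplied by $\beta^{-1/2}$, independent of each other and of the channel. Then
\begin{equation}\label{small}
\sum_k\E|g_{i,k}^\T x_k|^2\le nt\epsilon^2 .
\end{equation}
The covariance matrices $\m C_k$ of $g_{i,k}\in\C^t$ satisfy $0\preceq\m C_k\preceq\m I$ and $\sum_k\tr\m C_k=nt-N/\beta$. Let $m_k$ be the number of eigenvalues of $\m C_k$ that are at least $\gamma$, and let $e_k=\max\{0,m_k-t+r\}\le r$. Since $\tr\m C_k\le m_k+t\gamma$,
\begin{equation}\label{excess}
\sum_ke_k\ge nr-N/\beta-nt\gamma .
\end{equation}

\emph{Step 2: bandlimited relations among the outputs.}
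Let $\HH'$ be the entrywise projection of $\HH_1^n$ onto $\s P_b$. By \eqref{leak},
\begin{equation}\label{leak2}
\sum_k\E\|\HH_k-\HH'_k\|_F^2=o(n).
\end{equation}
Let $\m M_k$ be the $t\times t$ matrix whose rows are those of $\HH'_k$, followed by $g_{r+1,k}^\T,\dots,g_{t,k}^\T$. For $i\le r$, let $u_{i,k}^\T$ consist of the first $r$ entries of $g_{i,k}^\T\adj\m M_k$. Let $\m U_k$ be the $r\times r$ matrix with columns $u_{i,k}$. By Cramer's rule, each entry of $\m U$ is a $t\times t$ determinant of sequences in $\s P_b$, so it lies in $\s P_{tb}$. The identity $(\adj\m M_k)\m M_k=(\det\m M_k)\m I$ gives
\[
u_{i,k}^\T\HH'_kx_k=(\det\m M_k)\,g_{i,k}^\T x_k-\sum_{j>r}(g_{i,k}^\T\adj\m M_k)_j\,g_{j,k}^\T x_k .
\]
Thus $\|\m U_k^\T\vv Y_k\|$ is at most a fixed polynomial in $\|\HH'_k\|$ and the $\|g_{j,k}\|$, multiplied by
\[
\sum_j|g_{j,k}^\T x_k|+\|\HH_k-\HH'_k\|+\rho^{-1/2}\|\vv Z_k\| .
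\]

Call $k$ \emph{good} if $\|\m U_k^\T\vv Y_k\|\le\Lambda_1\epsilon$ and $\m U_k$ has at least $e_k$ singular values that are at least $1/\Lambda_1$. Call it \emph{bad} otherwise. We claim that $\Lambda_1\ge1$ can be chosen, independently of $\rho$, $x$, and $\epsilon$, so that for large $n$ the expected number of bad times is at most $\gamma n$.

By \eqref{small}, \eqref{leak2}, and Markov's inequality, the first condition fails at no more than $\gamma n/2$ times on average when $\Lambda_1$ is large. For the second, suppose that $e_k>0$, and temporarily replace $\HH'_k$ by $\HH_k$. Almost surely, $g_{1,k},\dots,g_{t,k}$ span a space of dimension at least $m_k>t-r$, and the last $t-r$ of them are linearly independent. Also, $\m M_k$ is almost surely invertible, because $\HH_k$ has a density and is independent of these vectors. The vector $u_{i,k}/\det\m M_k$ lists the coordinates of $g_{i,k}$ modulo the span of $g_{r+1,k},\dots,g_{t,k}$. Hence $\rank\m U_k\ge e_k$ almost surely.

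The law of this modified $\m U_k$ depends only on $\m C_k$, and does so continuously. For each $m$, the matrices $0\preceq\m C\preceq\m I$ with at least $m$ eigenvalues in $[\gamma,1]$ form a compact set. So for large $\Lambda_1$, uniformly in $\m C_k$, the $e_k$th largest singular value is at least $2/\Lambda_1$ with probability at least $1-\gamma/4$. By \eqref{leak2}, restoring $\HH'_k$ changes $\m U_k$ by more than $1/\Lambda_1$ at only $o(n)$ times on average. This proves the claim.

\emph{Step 3: counting the relations.}
Put $a'=a-tb$ and $\beta'=(2a'+1)/n\le1/r$. The hypothesis on $B$ gives
\begin{equation}\label{room}
\lim_{n\to\infty}\beta'=1/r-tB\ge rB .
\end{equation}
Let $\m E$ be the block-diagonal projection whose $k$th block is zero for bad $k$, and projects onto the top $e_k$ right singular vectors of $\m U_k$ for good $k$. Its compression to $\s P_{a'}^r$ has at most $n$ eigenvalues, all in $[0,1]$, and has trace $\beta'\sum_{\text{good}}e_k$. Hence $\|\m E\phi\|^2\ge\gamma\|\phi\|^2$ on a subspace of $\s P_{a'}^r$ of dimension at least $\beta'\sum_{\text{good}}e_k-\gamma n$.

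On this subspace impose the linear condition $\phi_k^\T\m U_k^\T\vv Y_k=0$ for each bad $k$. For the remaining $\phi$, the sequence $v=(\m U_k\phi_k)_k$ lies in $\s P_a^r$ and satisfies
\[
\|v\|\ge\sqrt\gamma\,\|\phi\|/\Lambda_1,\qquad\|\m A_a(Y)v\|\le\Lambda_1\epsilon\|\phi\| .
\]
With $\Lambda=\Lambda_1^2/\sqrt\gamma$, the min-max principle and $\beta'e_k\le1$ give
\[
M_Y(\Lambda\epsilon)\ge\beta'\sum_ke_k-\gamma n-2\,\#\{\text{bad }k\}.
\]
Take expectations, and use \eqref{excess}, \eqref{room}, $\beta\to B$, and $rtB<1$.
\end{proof}

Expressing the determinants through singular values, we have
\[
\psi(x)\ge\int_{\rho^{-1/2}}^1N_x(\epsilon)\frac{2\,d\epsilon}{\epsilon},\qquad
\log|\det\m A_a(y)|^2\le\|y\|^2-\int_0^1M_y(\epsilon)\frac{2\,d\epsilon}{\epsilon}.
\]
Since $0\le M_y\le n$, the last integral is at least $\int_{\rho^{-1/2}}^1M_y(\Lambda\epsilon)\,2\,d\epsilon/\epsilon-2n\log\Lambda$. Integrating Lemma~\ref{lem:syz} thus gives
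\[
\E\log|\det\m A_a(Y)|^2\le r\E\psi(X)-n(r^2B-5\gamma)\log\rho+O(n).
\]
Lemma~\ref{lem:ball} with $W=Y$, Lemma~\ref{lem:cyc}, and $\psi\ge0$ now yield $\PiG\le r-\sigma(r^2B-5\gamma)$. Letting $\sigma\uparrow1$ and $\gamma\downarrow0$ proves (c).

\subsection{Proof of Theorem~\ref{thm:worst}}

Let $t\ge r$. Use $r$ antennas, with IID inputs uniform on the disc of radius $\sqrt{\rho/r}$, and apply \eqref{split}. The active $r\times r$ fading matrix is almost surely invertible. By the entropy power inequality and Fatou's lemma, the first term of \eqref{split} has pre-log at least $r$. The second term is at most the information in a direct observation of the $r^2$ active entries at SNR $\rho$, which by \eqref{szego} has pre-log at most $r^2B$. So $\Pi\ge r(1-rB)$, which equals $\PiG$ by Theorem~\ref{thm:mimo}(c).

Let $t<r$. Then $B\le1/t-1/r$, so $\PiG=t$. Let $\{\GG_k\}$ be $t\times t$ Rayleigh fading of bandwidth $B/2$ with a flat spectrum. Let $\{\mathbb U_k\}$ be an independent $r\times t$ process whose entries are IID zero-mean Gaussian processes with spectral density flat on $[-B/4,B/4]$. Put $\HH_k=\mathbb U_k\GG_k$.

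This process is stationary and ergodic, and $\HH_1$ has a density. Its entries have mean zero and are mutually uncorrelated at all lags. Their common spectral density $f$ is triangular, and is positive exactly on $(-B/2,B/2)$.

Let $\vv Y'_k=\GG_k\vv X_k+\vv Z'_k$, with independent noise. Then $\vv Y_k-\mathbb U_k\vv Y'_k=\vv Z_k-\mathbb U_k\vv Z'_k$ has bounded second moment, so
\[
I(X;Y)\le I(X;Y')+I(X;Y|Y',\mathbb U)\le I(X;Y')+O(n).
\]
Lemma~\ref{lem:ub}, applied to the $t\times t$ channel, gives $\Pi\le t(1-B/2)<\PiG$.

\section{Summary and Discussion}\label{sec:disc}

With one antenna, the pre-log depends on the fading only through its mass at zero and its information dimension rate. Gaussian fading is the worst among laws without mass at zero because it has the largest dimension for its spectrum. A mass at zero reduces the guaranteed pre-log by the factor $p$, and by no more.

With more receive than transmit antennas, a second effect appears. The signal subspace reveals part of the fading at no cost, and for slow Rayleigh fading it reveals enough to remove the noncoherent penalty altogether. Other laws with the same spectrum can withhold this information, so Gaussian fading ceases to be the worst.

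Two questions are not settled here. The first is the Rayleigh MIMO pre-log for all bandwidths. Theorem~\ref{thm:mimo}(b) and (c) determine it for small $B$, and Theorem~\ref{thm:mimo}(a) with Lemma~\ref{lem:ub} shows that it equals $r(1-B)$ for $B\ge1-1/r$. When $t,r\ge2$, we have only bounds in between. The second is whether Gaussian fading is the worst for $t<r$ among laws with \emph{independent} entries. The entries in our counterexample are uncorrelated but dependent.

\begin{thebibliography}{99}
\bibitem{AKG} A.~T. Asyhari, T.~Koch, and A.~Guill\'en i F\`abregas, ``Nearest neighbor decoding and pilot-aided channel estimation for fading channels,'' arXiv:1301.1223.
\bibitem{ET} R.~Etkin and D.~Tse, ``Degrees of freedom in some underspread MIMO fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{GK} B.~C. Geiger and T.~Koch, ``On the information dimension of stochastic processes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019; arXiv:1702.00645.
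\bibitem{HS} M.~Hochman and P.~Shmerkin, ``Local entropy averages and projections of fractal measures,'' \emph{Ann. of Math.}, vol.~175, 2012.
\bibitem{KL05} T.~Koch and A.~Lapidoth, ``The fading number and degrees of freedom in non-coherent MIMO fading channels: a peace pipe,'' in \emph{Proc. IEEE ISIT}, 2005.
\bibitem{KL10} T.~Koch and A.~Lapidoth, ``Gaussian fading is the worst fading,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, pp.~1158--1165, 2010; arXiv:0902.3372.
\bibitem{K14} G.~Koliander, E.~Riegler, G.~Durisi, and F.~Hlawatsch, ``Degrees of freedom of generic block-fading MIMO channels without a priori channel state information,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1310.2490.
\bibitem{L05} A.~Lapidoth, ``On the asymptotic capacity of stationary Gaussian fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.
\bibitem{LM} A.~Lapidoth and S.~M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.
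\bibitem{MZ} D.~Mirandola and G.~Z\'emor, ``Critical pairs for the product Singleton bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{M13} V.~I. Morgenshtern, E.~Riegler, W.~Yang, G.~Durisi, S.~Lin, B.~Sturmfels, and H.~B\"olcskei, ``Capacity pre-log of noncoherent SIMO channels via Hironaka's theorem,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1204.2775.
\bibitem{SS} U.~Salim and D.~Slock, ``MIMO capacity pre-log for flat fading stationary channels with no CSIR,'' in \emph{Proc. IEEE PIMRC}, 2008.
\bibitem{WM} N.~Wiener and P.~Masani, ``The prediction theory of multivariate stochastic processes, I,'' \emph{Acta Math.}, vol.~98, 1957.
\end{thebibliography}

\end{document}
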